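\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\core}{core}
\numberwithin{equation}{section}

\begin{document}

\title[Continuation classes in $\mathbb{R}^3$]{Classification of isolated invariant sets in $\mathbb{R}^3$ up to continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the isolated invariant sets of smooth flows in $\mathbb{R}^3$ up to continuation. This answers in dimension three a question of Conley, who asked to what extent the index determines the continuation class. We show that an isolating block can be simplified to a unique \emph{core}, which is preserved by continuation. The core, the Betti numbers of the index and the position of the attracting and repelling parts form a complete set of invariants. In the absence of such parts, the continuation classes form a free commutative monoid, whose generators we describe. As a consequence we classify links of hyperbolic saddle orbits and determine which isolated invariant sets can be continued to the empty set.
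\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the features of an isolated invariant set that survive an arbitrary continuation. Such a set may go through any sequence of bifurcations, and the only requirement is that it remain isolated. Very little of its dynamics or topology is preserved in general. For instance, Barge, S\'anchez-Gabites and Sanjurjo \cite[Section 5]{BSS} point out that a non-saddle set can lose both its non-saddle character and its cohomology under a small perturbation, and they give conditions which prevent this. The classical feature that always survives is the Conley index.

Conley asked for a converse: ``To what extent does the homotopy index itself determine the equivalence class of isolated invariant sets which are related by continuation?'' \cite[p.~83]{Con}. Reineck proved that every isolated invariant set of a smooth flow continues to one of a gradient flow, and studied when the number of rest points can be made minimal \cite{Rei1,Rei2}. Mrozek, Reineck and Srzednicki \cite{MRS} refined the index so as to take the topology of the phase space into account. More recently Jongeneel \cite{Jon} and Kvalheim \cite{Kva} gave partial answers for asymptotically stable equilibria. For flows on surfaces the index and the isolating blocks have been described by Barge \cite{Bar}. As far as we know, no classification of the continuation classes in $\mathbb{R}^3$ was available.

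We give such a classification. An isolating block is a $3$-manifold whose boundary is divided by curves, called sutures, into an exit set and an entrance set. We simplify it by splitting along spheres, cutting along discs and annuli, discarding trivial pieces, and capping the sutures that bound discs outside the block. Each kind of simplification may make new ones possible. We prove that the process ends, that the result, called the \emph{core}, does not depend on the choices made, and that it is preserved by continuation. We then show that the core contains all the information that the index misses. The answer is simplest when the homological index vanishes in degrees $0$ and $3$. In that case the set continues to a union, in disjoint balls, of hyperbolic saddle points and of sets with \emph{prime} blocks. The numbers of saddles of each index and the isotopy classes of the prime blocks are uniquely determined.

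Our blocks are sutured manifolds in the sense of Gabai \cite{Gab}. The simplifications that take place inside a block are classical in spirit. They are versions of the prime decomposition, of Bonahon's characteristic compression body \cite{Bon}, and of the removal of the product part of the characteristic submanifold \cite{JS,Joh}, which leads to the guts of a sutured manifold \cite{AZ}. We prove the versions that we need by the method of roots of Hog-Angeloni and Matveev \cite{HM}. The new points are the uniqueness of the result when these operations are alternated with cappings, which depend on the embedding, and the identification of this result with the continuation class. All our continuations go through smooth flows; we do not treat families of merely continuous flows.

In Section \ref{sec:background} we translate continuation into a relation between blocks. The core is defined in Section \ref{sec:core}, and its uniqueness (Theorem \ref{thm:core}) is proved in Section \ref{sec:unique}. Section \ref{sec:class} contains the classification (Theorem \ref{thm:main}) and the factorization into primes (Corollary \ref{cor:free}). Section \ref{sec:apps} is devoted to applications. We show that two finite unions of hyperbolic saddle orbits are related by continuation exactly when their local unstable manifolds are isotopic, and that infinitely many continuation classes have trivial index.

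\section{Background}\label{sec:background}

Manifolds and vector fields are smooth, corners are rounded or introduced without comment, and $I=[0,1]$.

\subsection{Continuations}
A compact invariant set $K$ is \emph{isolated} if it is the maximal invariant subset $\Inv(N)$ of a compact neighbourhood $N$ of itself. Let $(v_\lambda)_{\lambda\in I}$ be a family of vector fields which depends continuously on $\lambda$, uniformly on compact sets. Isolated invariant sets $K_\lambda$ of the $v_\lambda$ form a \emph{continuation} if, locally in $\lambda$, they are the maximal invariant subsets of a fixed isolating neighbourhood. We then say that $K_0$ and $K_1$ are \emph{related by continuation}. Completeness of the fields plays no role, since they can be cut off far from the $K_\lambda$. We recall that the maximal invariant subset of a compact set depends upper semicontinuously on the field.

\subsection{Blocks}
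A \emph{block} in a $3$-manifold $M$ is a compact $3$-dimensional submanifold $N\subset\operatorname{int}M$ together with a decomposition
\[
\partial N=A\cup(\Gamma\times I)\cup B,
\]
where $A$ and $B$ are disjoint compact surfaces with $\partial A=\Gamma\times\{0\}$ and $\partial B=\Gamma\times\{1\}$. The components of $\Gamma\times I$ are the \emph{sides} of $N$, and their central circles are the \emph{sutures}. The \emph{exterior} of $N$ is $E=\overline{M\setminus N}$.

A vector field is \emph{adapted} to $N$ if it points transversally outwards on $A$, transversally inwards on $B$, and is vertical on the sides, going from $B$ to $A$. Then $N$ isolates $K=\Inv(N)$ and we say that $N$ is a block for $K$. The Conley index of $K$ is the pointed homotopy type of $N/A$, and the homological index is $H_*(N,A)$. The fields adapted to a given block form a nonempty convex set.

Every isolated invariant set $K$ has arbitrarily small blocks. Indeed, take a small isolating block $N_*$ in the sense of Conley and Easton \cite{CE}, with exit time $t^o$ and entrance time $t^i$ taking values in $[0,+\infty]$. Put $a=e^{-t^o}$ and $b=e^{-t^i}$. These functions are continuous, and smooth where they are positive in the interior of $N_*$. Along trajectories $a$ does not decrease, $b$ does not increase and $ab$ is constant. If $\varepsilon<1$ and $\delta\in(0,\varepsilon^2)$ is a regular value of $ab$, then
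\begin{equation}\label{eq:small}
N'=\{a\le\varepsilon,\ b\le\varepsilon,\ ab\le\delta\}
\end{equation}
is a block for $K$.

A component of a block is \emph{attracting} if it misses $A$, \emph{repelling} if it misses $B$, and \emph{mixed} if it meets both. In $\mathbb{R}^3$ the ranks of $H_0(N,A)$ and $H_3(N,A)\cong H^0(N,B)$ count the attracting and the repelling components. We call $K$ \emph{mixed} if these two groups vanish.

\subsection{Product pieces}
Let $P$ be a compact surface. Suppose that $N=N'\cup(P\times I)$, where $N'$ is a block and some components of $\partial P\times I$ are identified with sides of $N'$, respecting the levels. Then $N$ is a block with $A=A'\cup(P\times\{0\})$ and $B=B'\cup(P\times\{1\})$. We say that it is obtained from $N'$ by \emph{adding a product piece}. For example, drilling a tube along an arc from $A$ to $B$ removes a product piece. These operations do not affect the attracting and repelling components, and by excision they preserve $H_*(N,A)$.

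\begin{proposition}\label{prop:blocks}
\begin{enumerate}
\item[(i)] Two blocks adapted to the same field and with the same maximal invariant set differ by ambient isotopies and by adding and removing product pieces.
\item[(ii)] Two isolated invariant sets in $\mathbb{R}^3$ are related by continuation if and only if their blocks differ by ambient isotopies and by adding and removing product pieces.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $N$ be a block for $K$ and take $N_*\subset\operatorname{int}N$. It suffices to compare $N$ with the block $N'$ of \eqref{eq:small} for all small $\varepsilon$.

If $\varepsilon$ is small, a trajectory segment in $N$ with both ends in $N'$ stays in $N_*$. Otherwise, letting $\varepsilon\to0$, we would find a point of $\partial N_*$ whose whole trajectory lies in $N$. By the monotonicity of $a$ and $b$ the segment stays in $N'$. It follows also that a trajectory that leaves $N'$, in either time direction, goes on to leave $N$, since otherwise it would converge to $K$ and return to $N'$.

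Hence the union of the segments in $N$ that meet $N'$ consists of $N'$ and collars on $A'$ and $B'$, and it is isotopic to $N'$. All other segments run from $B$ to $A$, and they fill a product piece.

(ii) Let $(K_\lambda)$ be a continuation and $N$ a block for $K_\lambda$. Let $\psi$ be a cut-off function which equals $1$ on the sides of $N$ and vanishes near $K_\lambda$. For $\mu$ close to $\lambda$ the field $(1-\psi)v_\mu+\psi v_\lambda$ is adapted to $N$ and close to $v_\lambda$. By upper semicontinuity its maximal invariant set in $N$ is $K_\mu$, and it agrees with $v_\mu$ near $K_\mu$. So $N$ is related to the small blocks of $K_\mu$ as in (i). The compactness of $I$ gives one implication.

Conversely, the segment between two fields adapted to a block is a continuation, and so is the image of a field under an ambient isotopy. A field adapted to $N'$ and vertical on $P\times I$ is adapted to $N'\cup(P\times I)$, and has the same maximal invariant set in both blocks.
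\end{proof}

\subsection{Discs and annuli}
A \emph{compressing disc} is a properly embedded disc in $N$ whose boundary lies in $A$ or in $B$ and bounds no disc there. If there is none, we say that $A$ and $B$ are \emph{incompressible}.

A \emph{product annulus} is a properly embedded annulus in $N$ with one end in $A$ and the other in $B$. It is \emph{incompressible} if its central circle is not null-homotopic in $N$. Otherwise, by the loop theorem, this circle bounds a disc in $N$ whose interior misses the annulus. It is \emph{peripheral} if it is parallel to a side of $N$ across a product piece.

We shall use the following standard facts.
\begin{enumerate}
\item[(F1)] A sphere in $\mathbb{S}^3$ bounds a ball on each side. Every closed connected surface in $\mathbb{S}^3$ is orientable and separates.
\item[(F2)] An incompressible product annulus in $P\times I$ is isotopic to a vertical one, and an incompressible annulus in a solid torus is parallel to an annulus in the boundary \cite{Wal}.
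\item[(F3)] In an irreducible block, any sufficiently large family of disjoint incompressible product annuli contains two that cobound a product piece. This is a form of Kneser--Haken finiteness; see \cite{FF}.
\end{enumerate}

\section{The core of a block}\label{sec:core}

Since we are going to split the phase space along spheres, we need some freedom in choosing it. A \emph{pair} is $X=(M,N)$, where $N$ is a block in $M$ and $M$ is a finite disjoint union of oriented manifolds. Each component of $M$ is a compact connected $3$-dimensional submanifold of a copy of $\mathbb{S}^3$, possibly with an interior point $\infty$ removed. An \emph{isomorphism} of pairs is an orientation preserving diffeomorphism that respects $N$, $A$ and $B$ and is the identity on $\partial M$. The last condition will make sense because none of our operations touches $\partial M$.

We call the components of $\partial N$ and $\partial M$, and the points $\infty$, the \emph{markers} of the pair. A sphere in $\operatorname{int}M\setminus\partial N$ is \emph{essential} if there are markers on both sides of it. An inessential sphere bounds a ball in $N$ or in $E$.

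We consider five \emph{moves} on pairs.
\begin{itemize}
\item \emph{Splitting.} Cut $M$ along a sphere disjoint from $\partial N$ and glue in two balls. They are added to $N$ if the sphere lies in $N$, and to $E$ otherwise.
\item \emph{Compression.} Remove from $N$ a neighbourhood of a properly embedded disc with boundary in $A$ (or in $B$). The two copies of the disc become part of $A$ (or of $B$).
\item \emph{Cutting.} Remove from $N$ a neighbourhood of a product annulus. The two copies of the annulus become sides.
\item \emph{Deletion.} Remove from $N$ a component which is a product $P\times I$, or a ball with boundary contained in $A$ or in $B$. Alternatively, discard a component $(\mathbb{S}^3,\emptyset)$ or $(\mathbb{S}^3,\mathbb{S}^3)$ of the pair.
\item \emph{Capping.} If a suture bounds a disc $D$ in $E$, add the product piece $D\times I$ to $N$.
\end{itemize}
The spheres, discs and annuli in these moves are arbitrary. In particular, the addition of any product piece can be undone by cuttings and a deletion.

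\begin{definition}\label{def:reduced}
A pair is \emph{reduced} if the following hold:
\begin{enumerate}
\item[(R1)] there is no essential sphere;
\item[(R2)] $A$ and $B$ are incompressible;
\item[(R3)] every incompressible product annulus is peripheral;
\item[(R4)] no deletion is possible;
\item[(R5)] no suture bounds a disc in $E$.
\end{enumerate}
It is \emph{semireduced} if (R1)--(R4) hold. A \emph{prime block} is a block $N\subset\mathbb{S}^3$, not necessarily connected, such that $(\mathbb{S}^3,N)$ is reduced.
\end{definition}

\begin{theorem}\label{thm:core}
Every pair $X$ can be transformed by moves into a reduced pair $\core(X)$, which is unique up to isomorphism. If $X'$ is obtained from $X$ by a move, then $\core(X')\cong\core(X)$.
\end{theorem}

\begin{example}\label{ex:ball}
Suppose that $N$ is a ball, as happens for a hyperbolic rest point. After compressing it as much as possible we are left with balls having at most one suture, and all of them can be deleted. Thus the core does not see hyperbolic saddle points. They will be recovered from the Conley index.
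\end{example}

\section{Existence and uniqueness of the core}\label{sec:unique}

We first study the \emph{inner moves}, by which we mean splittings, compressions, deletions, and cuttings along incompressible annuli. Cappings, and cuttings along compressible annuli, are dealt with afterwards.

By (F1), splitting along a sphere amounts to taking two copies of $\mathbb{S}^3$ and forgetting, in each of them, the markers on one side of the sphere. Suppose that we split along essential spheres for as long as possible. Then two markers end up in the same component if and only if no sphere separated them originally, because a sphere in a new component can be pushed off the balls that were glued in. Hence the process ends and its result is unique. The same is true if we only use spheres contained in $N$.

\begin{lemma}\label{lem:avoid}
Let $F$ be a properly embedded disc in $N$ or in $E$, or an incompressible product annulus. If $N$ (or $E$) contains an essential sphere, then it contains one disjoint from $F$. If $F$ is an incompressible product annulus and there is a compressing disc, then there is one disjoint from $F$.
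\end{lemma}

\begin{proof}
Choose the sphere or disc $G$ transverse to $F$, with the least number of intersection components. Since $G$ is simply connected, every circle of $F\cap G$ bounds a disc in $F$. An arc of $F\cap G$ has both ends on $A$ or both on $B$, so it cuts off a disc from $F$. Surger $G$ along an innermost such disc. One of the two resulting surfaces is again an essential sphere, or a compressing disc, and it meets $F$ in fewer components. Hence $F\cap G=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:discs}
Let $N$ be irreducible, and compress it along compressing discs for as long as possible. The process ends. Up to isotopy and the deletion of balls with boundary in $A$ or in $B$, its result does not depend on the choices.
\end{lemma}

\begin{proof}
Each step replaces a component of $A\cup B$ by surfaces with smaller genus, or with the same genus and fewer boundary circles. So the process ends. It also preserves irreducibility, and we may argue by induction along it. Thus each compressing disc $D$ determines a final result $f(D)$.

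If $D_1$ and $D_2$ are disjoint, compress along both. The second compression is either along a compressing disc or merely cuts off a ball, so $f(D_1)=f(D_2)$. If they meet, the circles of intersection can be removed by an isotopy, because $N$ is irreducible. If arcs remain, surger $D_1$ along an outermost disc of $D_2$. We obtain a compressing disc which is disjoint from $D_1$ and meets $D_2$ in fewer arcs. Induction on the number of arcs gives $f(D_1)=f(D_2)$.
\end{proof}

The corresponding statement for annuli needs more care. Different maximal systems of annuli need not be isotopic, and it is only the resulting blocks that are.

\begin{lemma}\label{lem:annuli}
Let $N$ be irreducible, with $A$ and $B$ incompressible. Cut it along incompressible, nonperipheral product annuli for as long as possible, and then delete the product components. The process ends, and up to an isotopy supported near $N$ its result does not depend on the choices.
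\end{lemma}

\begin{proof}
The hypotheses are preserved by the cuts. The successive annuli can be regarded as disjoint annuli in $N$, so the process ends by (F3). We argue by induction along it.

By (F2), product components only give rise to product components, and a cut along a peripheral annulus only creates a product component. Therefore the following is enough. Given two incompressible, nonperipheral product annuli $Q_1$ and $Q_2$, we must include each $Q_i$ in a system of disjoint incompressible product annuli, in such a way that the two systems produce isotopic blocks once the product components are deleted.

Isotope $Q_1$ and $Q_2$ so that they meet transversally in the least number of components. A circle of intersection that is inessential in one annulus is inessential in both, and such circles can be removed by irreducibility. Suppose that some arc has both ends on $A$, and choose one outermost in $Q_1$. The discs that it cuts off from $Q_1$ and $Q_2$ form a disc with boundary in $A$. This is parallel to a disc in $A$, and pushing $Q_2$ across the parallelism reduces the intersection. The same applies to $B$. So $Q_1\cap Q_2$ is empty, or consists of arcs from $A$ to $B$, or consists of essential circles. In the first case we take $\{Q_1,Q_2\}$ for both systems.

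\emph{The case of arcs.} A regular neighbourhood of $Q_1\cup Q_2$ is a product piece $P_0\times I$ in which both annuli are vertical. If an annulus of its frontier is compressible, its ends bound discs in $A$ and $B$, and together with these discs it bounds a ball. This ball is a product and lies outside $P_0\times I$. Adding all such balls we get a product piece $P\times I$ with incompressible frontier. We let the $i$-th system consist of this frontier and $Q_i$. Both systems produce $\overline{N\setminus(P\times I)}$ and some product components.

\emph{The case of circles.} A regular neighbourhood $V$ of $Q_1\cup Q_2$ is a circle bundle over a connected surface $\Sigma$ with boundary. It contains no Klein bottle by (F1), so $V=\Sigma\times\mathbb{S}^1$ and $Q_i=q_i\times\mathbb{S}^1$ for arcs $q_i\subset\Sigma$. Every arc of $\Sigma$ from $A$ to $B$ defines an incompressible product annulus, so we can describe the cuts in $\Sigma$.

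We include in both systems the annuli of the frontier of $V$ that join $A$ to $B$, and regard the corresponding arcs of $\partial\Sigma$ as sides. We call the other components of the frontier \emph{walls}. In $\Sigma$, a wall is a circle, or an arc with both ends on $A$, or an arc with both ends on $B$.

Cut $\Sigma$ along $q_i$. From now on every piece has a side, and so it meets both $A$ and $B$. We isolate the walls one at a time. If the wall $w$ is an arc with ends on $A$, join it to $B$ by an arc, and cut along the frontier of a regular neighbourhood of the union. This frontier consists of two arcs from $A$ to $B$. Arcs with ends on $B$ are treated symmetrically. If $w$ is a circle, join it to $A$ and to $B$ by disjoint arcs and cut in the same way. Finally, cut the pieces without walls, along arcs from $A$ to $B$, into discs with two or four sides. Those with two sides give product components.

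Shrink each piece containing a wall to a thin collar of that wall, and each disc with four sides to a small disc. After this isotopy the resulting block has the following description. It consists of $\overline{N\setminus V}$ and some number $k$ of thin solid tori around fibres of $V$, each with four sides. An annular wall with ends on $A$ has become an annulus of $B$ flanked by two sides, and symmetrically with $A$ and $B$ exchanged. A toral wall has acquired two sides parallel to the fibre.

Since $\Sigma$ is connected, this block is determined up to isotopy by $k$. To compute $k$, observe that the Euler characteristic minus half the number of sides is unchanged by a cut. This quantity is $-1$ for a disc with four sides and for the piece around a circular wall, and $0$ for the other pieces. Hence $k$ is the same for $i=1$ and $i=2$.
\end{proof}

Given a pair $X$, we perform the following operations in order.
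\begin{enumerate}
\item[(1)] Split along essential spheres contained in $N$, until $N$ is irreducible.
\item[(2)] Compress as in Lemma \ref{lem:discs}.
\item[(3)] Cut as in Lemma \ref{lem:annuli}.
\item[(4)] Delete all the components of $N$ that can be deleted, split along essential spheres for as long as possible, and discard the trivial components of the pair.
\end{enumerate}
The result is a semireduced pair $R(X)$. By what precedes it is well defined up to isomorphism, and $R(X)=X$ if $X$ is semireduced.

\begin{proposition}\label{prop:inner}
If $X'$ is obtained from $X$ by an inner move, then $R(X')\cong R(X)$.
\end{proposition}

\begin{proof}
A splitting along an inessential sphere only creates a trivial component. One along an essential sphere in $N$ can be taken as the first step of (1). One along a sphere in $E$ commutes with (1)--(3) and is absorbed in (4).

A deletion is also absorbed in (4), by (F2). The only deletable component affected by (1) is $\mathbb{S}^2\times I$. Splitting along its middle sphere and deleting the two resulting balls is the same as deleting it and then splitting along that sphere.

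Suppose that the move is a compression along a disc $D$. By Lemma \ref{lem:avoid} we can perform (1) on $X$ with spheres disjoint from $D$. The same spheres perform (1) on $X'$, since compressions preserve irreducibility. So we may assume that $N$ is irreducible. Then $D$ is either a compressing disc, which can be taken as the first step of (2), or it cuts off a ball, which is later deleted.

Suppose finally that the move is a cutting along an incompressible annulus $Q$. By Lemma \ref{lem:avoid} we can perform (1) and (2) on $X$ with spheres and discs disjoint from $Q$, and $Q$ remains incompressible. The same spheres and discs perform (1) and (2) on $X'$, because cutting along $Q$ preserves irreducibility and the incompressibility of $A$ and $B$. After that, $Q$ is either peripheral or can be taken as the first step of (3).
\end{proof}

We now turn to cappings, and we need a quantity that decreases under them. Stage (3) can increase the number of components and of sutures, so we measure each component separately. The \emph{weight} of a connected block is $(x,t)$, ordered lexicographically. Here $x$ is the sum of $\max\{0,-\chi(F)\}$ over the boundary components $F$, and $t$ is the number of those that are tori.

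The \emph{complexity} $c(X)$ is the list of the weights of the components of the block of $R(X)$, written in nonincreasing order. Such lists are well ordered lexicographically. A list decreases when one entry is replaced by any finite number of smaller ones.

\begin{lemma}\label{lem:weight}
If $X$ is semireduced and $X^+$ is obtained from it by a capping, then $c(X^+)<c(X)$.
\end{lemma}

\begin{proof}
No suture of $X$ bounds a disc in $\partial N$. Otherwise some component of $A$, say, would be a disc. The adjacent boundary circle of $B$ would bound a disc in $N$, and hence in $B$. By irreducibility that component of $N$ would be a ball with one suture, contradicting (R4).

A capping therefore surgers $\partial N$ along an essential curve. This lowers $x$, or keeps $x$ and lowers $t$. The other components of $N$ are left unchanged by $R$. So it suffices to show that, in (1)--(3), each new component has weight at most that of the component from which it came.

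This is clear for splittings. It is also clear for compressions, which surger the boundary along an essential curve or split off a boundary sphere, and may then distribute the boundary between two components.

Consider a cut along an incompressible annulus $Q$. Its ends are essential in $\partial N$, so no sphere is created and the total value of $x$ is preserved. A new boundary torus can appear in only two ways. The first is that the ends of $Q$ lie on two different tori, which then merge into one. The second is that they cobound an annulus in a boundary component $F$. This annulus and $Q$ form a closed surface, which by (F1) is a separating torus. So $Q$ separates the component in two. In place of $F$, one part receives a copy of $F$ and the other receives a torus. The first part has no greater weight than before. The second has smaller $x$ if $F$ is not a torus, and no greater $x$ or $t$ if it is.
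\end{proof}

A capping can make an incompressible annulus compressible. The next lemma controls this phenomenon.

\begin{lemma}\label{lem:tube}
Let $Y'$ be obtained from $Y$ by cutting along a compressible product annulus $Q$. Then there are a pair $Z$ and a capping $Z^+$ of it with $R(Z)\cong R(Y')$ and $R(Z^+)\cong R(Y)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a disc bounded by the central circle of $Q$, with interior disjoint from $Q$. Surgery of $Q$ along $\Delta$ gives disjoint discs $D_A$ and $D_B$, with boundaries in $A$ and in $B$.

In $Y'$ the annulus $Q$ has become two sides, $Q'$ and $Q''$, and $\Delta$ is attached to one of them, say $Q'$. Compress $Y'$ along parallel copies of $D_A$ and $D_B$. This cuts off a neighbourhood of $Q'\cup\Delta$, which is a ball with one suture. Delete it and call the result $Z$.

Now $\Delta$ lies in the exterior of $Z$, and extends to a disc bounded by the suture of $Q''$. Capping along this disc gives a pair $Z^+$ which is isotopic to $Y$ compressed along $D_A$ and $D_B$. Proposition \ref{prop:inner} finishes the proof.
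\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Starting from $X$, apply $R$, then a capping if one is possible, then $R$ again, and so on. By Lemma \ref{lem:weight} we reach a reduced pair. We prove the following statements together, by induction on $c(X)$.
\begin{enumerate}
\item[(a)] The final pair does not depend on the choices, up to isomorphism. We denote it by $\core(X)$.
\item[(b)] If $X^+$ is a capping of $X$, then $c(X^+)\le c(X)$ and $\core(X^+)\cong\core(X)$.
\end{enumerate}

For (a) we may assume that $X$ is semireduced. Let $X_1$ and $X_2$ be its cappings along discs $D_1$ and $D_2$. Since $E$ is irreducible, the discs can be made disjoint by an isotopy. If they cap the same suture they are parallel, and $X_1\cong X_2$. Otherwise the pair capped along both discs is a capping of $X_1$ and also of $X_2$. These have smaller complexity than $X$, so their cores are isomorphic by (b).

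For (b), let $D$ be the capping disc. By Lemma \ref{lem:avoid} we can choose the sequence of moves
\[
X=X_0,\ X_1,\ \ldots,\ X_m=R(X)
\]
in (1)--(4) so that all the spheres used miss $D$. The discs and annuli used miss the sides, and so they miss $D$ too. Let $X_k^+$ be $X_k$ capped along $D$, or $X_k$ itself if the component to which $D$ is attached has already been deleted. A capped product is a product. Hence $X_{k+1}^+$ is obtained from $X_k^+$ by a move, and this move is inner unless it is a cutting along an annulus that has become compressible. There are two cases.

Suppose first that the component to which $D$ is attached is eventually deleted, so that it is a product $P\times I$ at the end of the cuts. If $P$ is an annulus, then the other side of $P\times I$ does not come from a cut, since that cut would have been peripheral. So, if any side of $P\times I$ comes from a cut, $P\cup D$ is not a disc and that side is $\pi_1$-injective in $(P\cup D)\times I$. Thus all the annuli used in (3) remain $\pi_1$-injective in the adjacent pieces. By van Kampen's theorem they are incompressible in the $X_k^+$. All the moves are then inner, and $R(X^+)\cong R(X_m^+)=R(X)$. This gives (b).

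Suppose now that the component survives. Then $X_m^+$ is a capping of $R(X)$. So $c(X_m^+)<c(X)$ by Lemma \ref{lem:weight}, and $\core(X_m^+)\cong\core(X)$ by (a). We show by descending induction on $k$ that $X_k^+$ has the same two properties. If the move from $X_k^+$ to $X_{k+1}^+$ is inner, this follows from Proposition \ref{prop:inner}. Otherwise Lemma \ref{lem:tube} provides $Z$ with $R(Z)\cong R(X_{k+1}^+)$ and $R(Z^+)\cong R(X_k^+)$. Since $c(Z)<c(X)$, statement (b) applies to $Z$ and gives
\[
c(X_k^+)\le c(X_{k+1}^+),\qquad \core(X_k^+)\cong\core(X_{k+1}^+).
\]
The case $k=0$ is (b).

The core is therefore invariant under cappings, by (b), and under inner moves, by Proposition \ref{prop:inner}. By Lemma \ref{lem:tube} it is also invariant under the remaining cuttings. A reduced pair is its own core, so every reduced pair obtained from $X$ by moves is isomorphic to $\core(X)$.
\end{proof}

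\section{The classification up to continuation}\label{sec:class}

Splittings and compressions are not continuations, since they change the phase space and the index. We now show that, apart from hyperbolic saddle points, nothing is lost in them.

Consider pairs with $M$ connected and all components of $N$ mixed. Two of them are \emph{equivalent}, written $\approx$, if they differ by isomorphisms and by adding and removing product pieces. We form connected sums of such pairs by removing balls from the exteriors.

Up to equivalence the sum does not depend on the position of the balls. Indeed, in each component of $N$ we can drill a tube from every component of $A$ to every component of $B$. This makes the boundary of each component connected, so the exterior becomes connected and the balls can be moved freely. The sum is therefore commutative and associative on equivalence classes, and we denote it by $+$. The homology $H_*(N,A)$ is additive.

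For $d=1,2$ let $\sigma_d$ be the class of $(\mathbb{S}^3,N)$, where $N$ is a small block for a hyperbolic rest point with unstable manifold of dimension $d$. Its homology is $\mathbb{Z}$, in degree $d$.

An arbitrary pair $X$ has a \emph{realization} $|X|$, defined as follows. Discard the components $(\mathbb{S}^3,\mathbb{S}^3)$. \emph{Puncture} each component of $N$ that misses $A$, by removing an open ball from its interior and adding the new sphere to $A$. Do the same with $B$. Now all components are mixed, and we take the sum of all the components of the pair. The empty sum is $(\mathbb{S}^3,\emptyset)$.

\begin{lemma}\label{lem:real}
If $X'$ is obtained from $X$ by a move, then $|X|\approx|X'|+i\sigma_1+j\sigma_2$ for some $i,j\ge0$.
\end{lemma}

\begin{proof}
Cuttings and cappings remove or add product pieces. A punctured ball is the product $\mathbb{S}^2\times I$, so deletions do not change the class of the realization. Neither do splittings along spheres in $E$, or along inessential spheres.

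Consider a compression along a disc $D$, with $\partial D\subset A$, say. Puncture $N$ first, away from $D$. Then $N$ is the union of the compressed block $N'$ and a $1$-handle with both feet on $A'$. Choose a field adapted to $N$ and to $N'$ whose only complete trajectory in the handle is a hyperbolic rest point $q$. Its unstable disc is $D$, and its two stable branches enter through the feet. If a foot lies on a component of $N'$ that meets $B$, we may prescribe the field along an arc so that the corresponding branch comes straight from $B$.

If this applies to both feet, then $\Inv(N)=\Inv(N')\sqcup\{q\}$. Proposition \ref{prop:blocks}(i) gives $|X|\approx|X'|+\sigma_2$.

Otherwise exactly one foot lies on a component $N''$ of $N'$ that misses $B$. Then $\Inv(N)$ is also the maximal invariant set of the disjoint union of $N'\setminus N''$ and the block formed by $N''$ and the slightly shortened handle. The latter block is $N''$ with a small disc of its boundary turned into entrance set. Capping its only suture with a parallel copy of that disc gives $N''$ punctured. Hence $|X|\approx|X'|$.

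It remains to consider a splitting along an essential sphere $S\subset N$. It divides a component of the pair into two pairs $X_1$ and $X_2$, and a component of $N$ into $N_1$ and $N_2$, both with nonempty boundary. By symmetry we may assume that $N_1$ meets $A$. Joining $S$ to $A$ by a tube on the side of $N_1$ turns it into a disc with boundary in $A$. Compress along this disc, and split along the sphere of the exterior that now separates the two parts. We obtain $X_1$ and a pair $X_2^\bullet$, which is $X_2$ with a ball removed from $N_2$ and the new sphere added to $A$. These two moves have already been dealt with.

If $N_2$ misses $A$, then $|X_2^\bullet|=|X_2|$ and we are done. Otherwise, join a sphere parallel to the new one to $A$ by a tube in $N_2$, and again compress and split. This transforms $X_2^\bullet$ into $X_2$ and a pair $(\mathbb{S}^3,\mathbb{S}^2\times I)$ with both boundary spheres in $A$. The realization of the last pair is the complement of three balls, with two spheres in $A$ and one in $B$. The same block is obtained by capping the two sutures of $\sigma_1$ with discs parallel to its exit discs. So it is equivalent to $\sigma_1$.
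\end{proof}

Let $N$ be a block for an isolated invariant set $K\subset\mathbb{R}^3$. Denote by $N_a$, $N_r$ and $N_m$ the unions of its attracting, repelling and mixed components. We call the components of $\mathbb{R}^3\setminus\operatorname{int}(N_a\cup N_r)$ the \emph{regions} of $N$. Each region $M$ gives a pair $(M,N_m\cap M)$. By the \emph{Betti numbers} of a pair we mean the ranks of $H_1$ and $H_2$ of its block relative to the exit set.

\begin{theorem}[Classification of isolated invariant sets]\label{thm:main}
Let $K$ and $K'$ be isolated invariant sets of smooth flows in $\mathbb{R}^3$, with blocks $N$ and $N'$. They are related by continuation if and only if there is an orientation preserving diffeomorphism $f$ of $\mathbb{R}^3$ such that:
\begin{enumerate}
\item[(i)] $f(N'_a)=N_a$ and $f(N'_r)=N_r$;
\item[(ii)] for each region $M$ of $N$, the pairs $(M,N_m\cap M)$ and $(M,f(N'_m)\cap M)$ have isomorphic cores and the same Betti numbers.
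\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $K$ and $K'$ are related by continuation. By Proposition \ref{prop:blocks}, $N$ is obtained from $N'$ by a sequence of ambient isotopies and of additions and removals of product pieces. Moving all the isotopies to the beginning, we find $f$ such that $N$ is obtained from $f(N')$ using product pieces only. These leave the attracting and repelling components untouched, so (i) holds and they take place inside the regions. They preserve the Betti numbers, and they preserve the cores by Theorem \ref{thm:core}.

Conversely, let $X$ and $X'$ be the two pairs in (ii) for a region $M$. Each is its own realization. By Lemma \ref{lem:real},
\[
X\approx|\core(X)|+i\sigma_1+j\sigma_2,\qquad X'\approx|\core(X')|+i'\sigma_1+j'\sigma_2 .
\]
The cores are isomorphic, so comparing Betti numbers gives $i=i'$ and $j=j'$. Hence $X\approx X'$. This means that the two blocks differ by product pieces and by an orientation preserving diffeomorphism of $M$ which is the identity on $\partial M$.

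We may assume that this diffeomorphism is the identity near $\partial M$. Those of the different regions then fit together into an orientation preserving diffeomorphism of $\mathbb{R}^3$. Every such diffeomorphism, and $f$ in particular, is isotopic to the identity. Proposition \ref{prop:blocks} shows that $K$ and $K'$ are related by continuation.
\end{proof}

For mixed sets there is only one region, namely $\mathbb{R}^3$, and continuation classes coincide with equivalence classes of pairs $(\mathbb{R}^3,N)$. The sum consists in placing the two sets in disjoint balls. A large sphere separates $\infty$ from $N$, so the core consists of $(\mathbb{R}^3,\emptyset)$ and a finite number of prime blocks. We call these the \emph{prime factors} of $K$. We regard a prime block as a continuation class by taking its realization and removing a point from the exterior.

\begin{corollary}[Unique factorization]\label{cor:free}
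The continuation classes of mixed isolated invariant sets in $\mathbb{R}^3$ form a free commutative monoid. A basis consists of the two hyperbolic saddles $\sigma_1,\sigma_2$ and the prime blocks, taken up to orientation preserving diffeomorphism of $\mathbb{S}^3$. In particular, two mixed sets are related by continuation if and only if they have the same Conley index and the same prime factors.
\end{corollary}

\begin{proof}
These classes generate the monoid by Lemma \ref{lem:real}. Consider a sum of realizations of prime blocks and of saddles. Splittings and deletions undo the sums and the punctures, and the saddles disappear by Example \ref{ex:ball}. So the core consists of $(\mathbb{R}^3,\emptyset)$ and the given prime blocks. The class therefore determines the prime summands, and then the Betti numbers determine the numbers of saddles.
\end{proof}

The next result is a converse, in dimension three, to the principle that a nontrivial index forces a nonempty invariant set. It follows at once from Corollary \ref{cor:free}.

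\begin{corollary}\label{cor:empty}
An isolated invariant set in $\mathbb{R}^3$ can be continued to the empty set if and only if its homological index vanishes and it has no prime factors. A mixed set can be continued to a finite set of hyperbolic rest points if and only if it has no prime factors.
\end{corollary}

\section{Periodic orbits and sets with trivial index}\label{sec:apps}

Let $K$ be a finite union of hyperbolic periodic orbits of saddle type. Their local unstable manifolds form a union of disjoint annuli and M\"obius bands, which we call the \emph{ribbon} of $K$. The Conley index of a single orbit is $\mathbb{S}^1\vee\mathbb{S}^2$ or $\mathbb{RP}^2$, so it only detects whether the band is orientable.

It is well known that knotting and twisting are preserved for as long as the orbits persist and remain hyperbolic; see \cite{GHS}. In a general continuation the orbits may be destroyed, or be replaced by chaotic sets, and reappear later. Nevertheless, they always come back with the same ribbon.

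\begin{corollary}\label{cor:orbits}
Two finite unions of hyperbolic saddle periodic orbits in $\mathbb{R}^3$ are related by continuation if and only if their ribbons are ambient isotopic.
\end{corollary}

\begin{proof}
A small block around an orbit is a solid torus. It has four longitudinal sutures if the band is an annulus, and two sutures winding twice if it is a M\"obius band. In both cases the sutures are parallel to the boundary of the band. Hence the block of $K$ and its ribbon determine each other up to isotopy, which proves sufficiency.

These solid tori satisfy (R2) and (R4). They also satisfy (R3), by (F2). With two sutures, each of the two annuli into which the ends of a product annulus divide the boundary contains exactly one side. With four sutures one of them does, and the product annulus is parallel to both because it is longitudinal.

If a suture bounds a disc in the exterior, then the solid torus and the disc lie in a ball that misses the other orbits, and the band is an unknotted, untwisted annulus. Capping gives a ball, so by Example \ref{ex:ball} and its homology this orbit has the class $\sigma_1+\sigma_2$. All the other nonsplit parts of the link give prime blocks.

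By Corollary \ref{cor:free}, the class of $K$ determines these prime blocks and the number of split, unknotted, untwisted annuli. These data determine the ribbon.
\end{proof}

We now show that the condition on prime factors in Corollary \ref{cor:empty} cannot be dropped, even for very simple dynamics.

\begin{corollary}\label{cor:trivial}
There are infinitely many isolated invariant sets in $\mathbb{R}^3$, no two of them related by continuation and none of them continuable to the empty set, with the following properties. Each consists of two hyperbolic rest points and three connecting orbits, and its Conley index is trivial both for the flow and for the reversed flow.
\end{corollary}

\begin{proof}
We use the standard genus one Heegaard diagram of the trefoil knot \cite[Section 6]{OS}. It consists of two curves $\alpha$ and $\beta$ in a torus, which meet in three points with algebraic intersection $\pm1$. Their complement consists of three discs, and the trefoil is formed by the gradient lines through two of them.

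Let $F$ be a regular neighbourhood of $\alpha\cup\beta$. Let $N$ be $F\times I$ with $2$-handles attached along $\alpha\times\{0\}$ and $\beta\times\{1\}$. This is a block for a gradient field with two hyperbolic saddles and three connecting orbits. Capping the suture that corresponds to the third disc gives the exterior of the trefoil. In particular $N$ is not a product.

Each of $N/A$ and $N/B$ has the homotopy type of a circle with a $2$-cell attached by a map of degree $\pm1$, so both are contractible. The surfaces $A$ and $B$ are connected, with Euler characteristic $-1$ and three boundary circles, so they are pairs of pants. Attaching only the first $2$-handle gives a ball with three $1$-handles, and $\beta$ runs once over each of them. So $N$ is a handlebody of genus two.

Since $H_1(A)\cong H_1(N)\cong H_1(B)$, the three sutures represent primitive, pairwise independent classes in $H_1(N)$. Every essential simple curve in a pair of pants is parallel to the boundary. It follows that $A$ and $B$ are incompressible, and that both ends of an incompressible product annulus $Q$ are parallel to the same suture. Then $Q$ and an annulus in $\partial N$ containing that suture form a torus. This torus is compressible, because $\pi_1(N)$ is free. It contains an essential curve, so it bounds a solid torus in $N$. The suture is a longitude of this solid torus because its class is primitive. Thus $Q$ is peripheral.

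Embed $N$ in $\mathbb{S}^3$ and let $D_1,D_2$ be a complete system of meridian discs. Change the embedding by $k$ full twists along each of them. The linking number of a suture $\gamma$ with a parallel copy in $\partial N$ changes by
\[
\pm k\big((\gamma\cdot D_1)^2+(\gamma\cdot D_2)^2\big),
\]
and the second factor is positive because $\gamma\ne0$ in $H_1(N)$. For large $k$ the three linking numbers are nonzero, so no suture bounds a disc in the exterior. There is no essential sphere, since $\partial N$ is connected. Hence we obtain prime blocks. The linking numbers are unbounded in $k$, so infinitely many of these blocks are distinct. Corollary \ref{cor:free} completes the proof.
\end{proof}

We close by returning to non-saddle sets. An isolated invariant set is non-saddle when it has an isolating block in which every point stays for all positive time or for all negative time \cite[Section 3]{BSS}. As recalled in the Introduction, this property can be destroyed by a continuation. It can also always be created, so it imposes no restriction on the continuation class.

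\begin{corollary}
Every isolated invariant set in $\mathbb{R}^3$ is related by continuation to an isolated non-saddle set. Thus Theorem \ref{thm:main} is also the classification of isolated non-saddle sets of smooth flows, and infinitely many of their classes have trivial Conley index.
\end{corollary}

\begin{proof}
Push the components of $A$ that have boundary slightly into the exterior, sliding their boundaries onto the sutures. Call the resulting surface $P$. Adding the product piece $P\times I$ gives a block without sides. Choose an adapted field that vanishes off an open collar of its boundary, and is nonzero and tangent to the collar lines inside the collar. Every point of the block stays in it for all positive or for all negative time, so the maximal invariant set is non-saddle. Now apply Proposition \ref{prop:blocks} and Corollary \ref{cor:trivial}.
\end{proof}

\begin{thebibliography}{99}

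\bibitem{AZ} I. Agol and Y. Zhang, \emph{Guts in sutured decompositions and the Thurston norm}, preprint, 2022.

\bibitem{Bar} H. Barge, \emph{Regular blocks and Conley index of isolated invariant continua in surfaces}, Nonlinear Anal. \textbf{146} (2016), 100--119.

\bibitem{BSS} H. Barge, J.J. S\'anchez-Gabites and J.M.R. Sanjurjo, \emph{Topology and dynamics of a flow that has a non-saddle set or a $W$-set}, arXiv:2411.03778.

\bibitem{Bon} F. Bonahon, \emph{Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 237--270.

\bibitem{Con} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{CE} C. Conley and R. Easton, \emph{Isolated invariant sets and isolating blocks}, Trans. Amer. Math. Soc. \textbf{158} (1971), 35--61.

\bibitem{FF} B. Freedman and M.H. Freedman, \emph{Kneser--Haken finiteness for bounded $3$-manifolds, locally free groups, and cyclic covers}, Topology \textbf{37} (1998), 133--147.

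\bibitem{Gab} D. Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{GHS} R. Ghrist, P. Holmes and M. Sullivan, \emph{Knots and links in three-dimensional flows}, Lecture Notes in Math. 1654, Springer, 1997.

\bibitem{HM} C. Hog-Angeloni and S. Matveev, \emph{Roots in $3$-manifold topology}, Geom. Topol. Monogr. \textbf{14} (2008), 295--319.

\bibitem{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem{Joh} K. Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{Jon} W. Jongeneel, \emph{Asymptotic stability equals exponential stability---while you twist your eyes}, arXiv:2411.03277.

\bibitem{Kva} M.D. Kvalheim, \emph{Differential topology of the spaces of asymptotically stable vector fields and Lyapunov functions}, arXiv:2503.10828.

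\bibitem{MRS} M. Mrozek, J.F. Reineck and R. Srzednicki, \emph{The Conley index over a base}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4171--4194.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{Rei1} J.F. Reineck, \emph{Continuation to gradient flows}, Duke Math. J. \textbf{64} (1991), 261--269.

\bibitem{Rei2} J.F. Reineck, \emph{Continuation to the minimal number of critical points in gradient flows}, Duke Math. J. \textbf{68} (1992), 185--194.

\bibitem{Wal} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
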